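\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}

\title{A short proof that $D_{5,5}(q)$ is not determined\\ by its parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Ihringer's theorem that the strongly regular
  graph $D_{5,5}(q)$ is not determined by its parameters.
  The proof treats all prime powers $q$ at once: it compares inner products
  in two $0$-$1$ matrices and then enlarges a single clique.
\end{abstract}

\section{Introduction}

The {\it half dual polar graph} $D_{n,n}(q)$ has as its vertex set one of the
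two families of totally singular $n$-spaces of a hyperbolic quadratic form
on $\Ff_q^{2n}$, with an edge whenever two of them share an $(n-2)$-space.
For $n=5$ it is strongly regular.
Van Dam and Koolen \cite{vDK2005} discovered that one can replace part of the
vertex set of certain Grassmann graphs without changing the intersection array.
Ihringer \cite{Ihringer2023} carried this idea over to $D_{5,5}(q)$.
His {\it twisted $D_{5,5}(q)$ graph} shows the following:

\begin{Theorem}[Ihringer]\label{thm:main}
  For every prime power $q$, there is a strongly regular graph which has
  the parameters of $D_{5,5}(q)$ and is not isomorphic to $D_{5,5}(q)$.
\end{Theorem}

The proof in \cite{Ihringer2023} counts common neighbors in eight cases and
then sorts the maximal cliques of the twisted graph into seven types.
That paper also outlines a second route to strong regularity, modeled on work
of Munemasa \cite{Munemasa2015}. It uses Godsil-McKay switching \cite{GM1982},
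and needs an equitable partition and a polarity which comes from triality.
Alternatively, Theorem \ref{thm:main} follows by combining two constructions
for general $n$: the Ustimenko graphs \cite{IMU1989} for $q$ odd, and the
recent graphs of Qiao, Xia, Ge, and Koolen \cite{QXGK2026} for $q$ even.

Here we keep Ihringer's graph and shorten both halves of the proof.
For strong regularity, we show that it suffices to look at the edges which
meet the replaced part, and that one small count describes these.
No equitable partition or triality is needed, and the parameters are never
computed. For non-isomorphism, we use clique sizes as Ihringer does,
but a crude bound for one clique, the first in his list, replaces the
classification. Apart from linear algebra, we only assume the textbook
statements in Fact \ref{fact:basic}.

\section{Twisting and inner products}

A graph, neither complete nor edgeless, on $v$ vertices is
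{\it strongly regular} with parameters $(v,k,\lambda,\mu)$ if its adjacency
matrix $A$ satisfies
\begin{equation}\label{eq:srg}
  A^2 = kI + \lambda A + \mu(J-I-A).
\end{equation}
Here $J$ is the all-ones matrix. We write $\one$ for the all-ones vector.

The next lemma is a variant of the {\it design switching} of Ihringer and
Simoens \cite[Th.\ 1]{IS2025}. They obtain an orthogonal matrix $R$ from two
designs with the same block intersections, and assume that $R$ turns the
switched subgraph into a graph again. In our setting there is no design,
and this property of $R$ comes for free.
Comparing $BB^T$ with $B^TB$ for an incidence matrix $B$ is also central to
\cite{vDK2005}; see \cite{KK2023} for $0$-$1$ matrices with equal Gram matrices.

\begin{Lemma}\label{lem:twist}
  Let $\Gamma$ and $\Gamma'$ be graphs on $C \cup D$ and $C \cup D'$
  with adjacency matrices
  \[
    A = \begin{pmatrix} A_C & B \\ B^T & A_D \end{pmatrix},
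    \qquad
    A' = \begin{pmatrix} A_C & B' \\ B'^T & A_{D'} \end{pmatrix}.
  \]
  Suppose that, for some $a,b>0$,
  \[
    BB^T = B'B'^T, \qquad B^TB = aI + bA_D, \qquad B'^TB' = aI + bA_{D'}.
  \]
  If $\Gamma$ is strongly regular, then so is $\Gamma'$, with the same parameters.
\end{Lemma}
\begin{proof}
  Taking traces gives $a|D| = a|D'|$. Thus the rows of $B$ and the rows of
  $B'$ are two families of vectors in $\mathbb{R}^{|D|}$ with the same inner
  products, so $B' = BR$ for some orthogonal matrix $R$.
  Then $B'^TB' = R^T(B^TB)R$, which says that $A_{D'} = R^TA_DR$.
  Each column of $B$ and of $B'$ contains exactly $a$ ones, so
  $a\one = B'^T\one = R^TB^T\one = aR^T\one$.
  Hence, conjugation by $\mathrm{diag}(I,R)$ takes $A$ to $A'$ and fixes
  $I$ and $J$. It therefore preserves \eqref{eq:srg}.
\end{proof}

\section{The hyperbolic space of rank 5}

Equip $\Ff_q^{10}$ with the quadratic form $x_1x_2 + \ldots + x_9x_{10}$.
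By {\it points}, {\it lines}, {\it planes}, {\it solids}, and {\it generators}
we always mean totally singular subspaces, of vector space dimension
$1$, $2$, $3$, $4$, and $5$, respectively. Put
\[
  \theta = (q+1)(q^2+1) = q^3+q^2+q+1.
\]
This is the number of points, and also of planes, in a solid.
The following is standard, cf.\ \cite[\S\S9.3--9.4]{BCN}.

\begin{Fact}\label{fact:basic}
  \leavevmode
  \begin{enumerate}[(a)]
    \item The maximal totally singular subspaces are the generators, and each
    generator $x$ satisfies $x^\perp = x$. They fall into two types,
    {\rm Greeks} and {\rm Latins}. Two generators meet in odd dimension if and
    only if they have the same type.
    \item A solid, a plane, and a line lie on exactly $1$, $q+1$, and $\theta$
    generators of each type, respectively.
    \item In a generator, the maximal families of planes which pairwise meet
    in lines are the $q^2+q+1$ planes on a line and the $\theta$ planes in a solid.
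  \end{enumerate}
\end{Fact}

Write $\Gamma = D_{5,5}(q)$ for the strongly regular graph on the Greeks,
in which adjacency means meeting in a plane, see \cite[Th.\ 2.2.20]{BvM}.
Choose a point $P$. Let $D$, $E$, and $D'$ be the sets of Greeks, Latins, and
lines on $P$, respectively, and let $C$ be the set of Greeks not on $P$.

\subsection{Replacing vertices}

The twisted graph $\Gamma'$ of \cite{Ihringer2023} has vertex set $C \cup D'$
and agrees with $\Gamma$ on $C$. A line $z \in D'$ is adjacent to the Greeks
in $C$ which it meets in a point, and to the lines in $D'$ with which it spans
a (totally singular) plane.

Call $S \in E$ {\it incident} with $z \in D$ if $S \cap z$ is a solid,
and with $z \in D'$ if $z \subseteq S$.
For $x \in C$, the space $P^\perp \cap x$ is a solid, so
\[
  \bar{x} = \langle P, P^\perp \cap x \rangle
\]
is a Latin on $P$. As in \cite{Ihringer2023}, we describe the edges which
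leave $C$ by means of these Latins.

\begin{Lemma}\label{lem:proj}
  Each $S \in E$ equals $\bar{x}$ for exactly $q^4$ Greeks $x \in C$.
  Moreover, $x \in C$ is adjacent to $z \in D$ in $\Gamma$, or to $z \in D'$
  in $\Gamma'$, if and only if $\bar{x}$ is incident with $z$.
\end{Lemma}
\begin{proof}
  The Greeks $x \in C$ with $\bar{x} = S$ are those which meet $S$ in a solid
  not on $P$. There are $q^4$ such solids in $S$, and each lies on one Greek.
  For the second claim, $P \subseteq z \subseteq P^\perp$ gives
  $z \cap \bar{x} = P \oplus (z \cap x)$, so
  $\dim(z \cap \bar{x}) = \dim(z \cap x) + 1$.
\end{proof}

Call two Latins adjacent if they meet in a plane.
For $y,z$ both in $D$, both in $D'$, or both in $E$, put
\[
  \nu(y,z) =
  \begin{cases}
    \theta & \text{if $y=z$,}\\
    q+1    & \text{if $y$ and $z$ are adjacent,}\\
    0      & \text{otherwise.}
  \end{cases}
\]

\begin{Lemma}\label{lem:count}
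  If $y,z \in E$, then each of $D$ and $D'$ has exactly $\nu(y,z)$ elements
  incident with both $y$ and $z$. If $y,z \in D$ or $y,z \in D'$, then $E$
  has exactly $\nu(y,z)$ elements incident with both $y$ and $z$.
\end{Lemma}
\begin{proof}
  We start with the two counts which involve $D'$.
  If $y,z \in E$, then $y \cap z$ has dimension $5$, $3$, or $1$, so it
  contains $\theta$, $q+1$, or $0$ lines on $P$.
  If $y,z \in D'$, then $\langle y,z \rangle$ is a line, a plane, or not
  totally singular, so it lies on $\theta$, $q+1$, or $0$ Latins.

  For the other two counts, let $y,z$ be generators on $P$ of the same type.
  We count the generators $w$ on $P$ which meet both in a solid.
  If $y=z$, then there is one $w$ for each of the $\theta$ solids of $y$ on $P$.
  Let $y \neq z$. Two solids of $w$ share at least a plane, so $w$ can only
  exist if $y \cap z$ is a plane, and then $w$ contains this plane.
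  Conversely, each of the $q+1$ generators of the other type on the plane
  $y \cap z$ meets $y$ and $z$ in even dimension, hence in solids.
\end{proof}

\begin{Proposition}\label{prop:srg}
  The graphs $\Gamma$ and $\Gamma'$ are strongly regular with equal parameters.
\end{Proposition}
\begin{proof}
  Write the adjacency matrices as in Lemma \ref{lem:twist}.
  By Lemmas \ref{lem:proj} and \ref{lem:count}, the $(x,y)$-entry of both
  $BB^T$ and $B'B'^T$ is $\nu(\bar{x},\bar{y})$, while the $(y,z)$-entry of
  $B^TB$ or $B'^TB'$ is $q^4\nu(y,z)$.
  So Lemma \ref{lem:twist} applies with $a = q^4\theta$ and $b = q^4(q+1)$.
\end{proof}

\subsection{Enlarging a clique}

The maximal cliques of the classical graph $\Gamma$ are well known,
cf.\ \cite[Proposition 3.2.5]{BvM}. We include the argument for completeness.

\begin{Lemma}\label{lem:cliques}
  Each maximal clique of $\Gamma$ has $\theta$ or $q\theta+1$ vertices.
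  The $\theta$ Greeks on a line form a maximal clique.
\end{Lemma}
\begin{proof}
  Fix a Greek $x$. Each plane of $x$ lies on exactly $q$ neighbors of $x$.
  Let $y,z$ be distinct neighbors of $x$. If the planes $x \cap y$ and
  $x \cap z$ have a line in common, then $y$ and $z$ are adjacent by parity.
  If not, then these planes span $x$, so $y \cap z \subseteq x^\perp = x$
  and $y \cap z$ is a point. Hence, the maximal cliques on $x$ correspond to
  the families in Fact \ref{fact:basic}(c). The planes on a line give the
  $\theta$ Greeks on that line, and the planes in a solid give $q\theta+1$ Greeks.
\end{proof}

\begin{Proposition}\label{prop:clique}
  The graph $\Gamma'$ has a maximal clique $K'$ with
  $\theta < |K'| \leq 2\theta$.
\end{Proposition}
\begin{proof}
  Take a line $L \not\subseteq P^\perp$; every $x \in C$ contains one.
  Let $K$ be the set of the $\theta$ Greeks on $L$. None of them contains $P$,
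  so $K \subseteq C$. All of them meet the line
  $z = \langle P, P^\perp \cap L \rangle \in D'$ in the point $P^\perp \cap L$.
  Hence, $K \cup \{z\}$ lies in a maximal clique $K'$ of $\Gamma'$,
  and $|K'| > \theta$.

  As $K$ is a maximal clique of $\Gamma$, we have $K' \cap C = K$.
  The lines in $K' \cap D'$ are pairwise perpendicular, so they lie in a
  common generator, which has only $\theta$ lines on $P$.
  Hence, $|K'| \leq 2\theta$.
\end{proof}

Since $2\theta < q\theta+1$, Lemma \ref{lem:cliques} shows that $\Gamma$ has
no maximal clique of size $|K'|$. So $\Gamma' \not\cong \Gamma$.
Together with Proposition \ref{prop:srg}, this proves Theorem \ref{thm:main}.

\end{document}
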